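\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\Fdot}{{F_\bullet}}
\newcommand{\Fla}{{{\mathbb F}\ell_{\bf d}}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A counting proof of Schubert induction]{A counting proof of Schubert
induction\\ and its real and unreal consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sottile's Schubert induction theorem, which produces
enumerative problems whose solutions are all simple and real. Over a field of
iterated Laurent series, the scheme of solutions has at least as many points
as its degree. This one inequality gives both transversality and reality, and
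no hypothesis of general position is needed. Sottile's theorems for flag
manifolds and the orthogonal Grassmannian then follow from the lowest term of
a Wronskian. On the Lagrangian Grassmannian, an integration by parts shows
that his problems have no real solutions for any choice of distinct real
points of osculation.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial of degree $N$ with $N$ distinct irreducible factors has $N$
simple roots, all in the ground field. We show that the same reasoning
explains why many problems of enumerative geometry can have only real
solutions.

The question of how many solutions can be real is due to Fulton~\cite{Fu84}.
Extending his work on Grassmannians~\cite{So99}, Sottile~\cite{So} answered it
for a class of problems by a general theorem, whose method he called Schubert
induction. He applied it to flag manifolds and the orthogonal Grassmannian,
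and adapted it to find problems on the Lagrangian Grassmannian with no real
solutions. Much more is now known for Grassmannians. Vakil~\cite{Va} treated
all Schubert problems, and the conjecture of Shapiro and Shapiro was proved by
Mukhin, Tarasov, and Varchenko~\cite{MTV}, reproved by Levinson and
Purbhoo~\cite{LP}, and carried to the orthogonal Grassmannian by
Purbhoo~\cite{PuOG}. Those results lie far deeper, and the conjecture fails
for partial flag manifolds~\cite{So,RSSS}. The simplest earlier proof that we
know of Sottile's general theorem, and of its three applications, is the
original one.

That proof degenerates one condition at a time. One induction carries
transversality through the degenerations. A second carries reality, choosing
a small parameter at each step and then perturbing the earlier choices. Both
assume that the conditions are in general position, and in the applications
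the hypotheses are checked with two theorems of Eisenbud and
Harris~\cite{EH}.

We keep Sottile's degeneration and his chains of Schubert varieties, but our
only induction on the solutions is set-theoretic: different chains give
different points. Two textbook facts then finish the proof, namely the
criterion for intersection multiplicity one and the Artin--Lang theorem. The
idea has precedents for Grassmannians, where Eremenko and Gabrielov~\cite{EG}
attach one solution to each standard tableau, and Purbhoo~\cite{PuJ} reads the
tableau from the valuations of a solution over Puiseux series.

Section~1 proves the general theorem. Sections~2 and~3 deduce the two reality
theorems without the results of Eisenbud and Harris. Section~4 replaces the
Lagrangian induction by a direct argument that proves more. We make explicit
one assumption on the ambient variety that is tacit in~\cite{So}, and
Section~5 shows that the theorem is false if this assumption is omitted.

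\section{Schubert Induction by Counting}

We recall the setting of~\cite[\S1]{So}. Let $\K$ be a field. Varieties are
equidimensional and geometrically reduced, irreducible varieties are
geometrically irreducible, and intersections are scheme-theoretic.

A {\it Bruhat decomposition} of an irreducible variety $X$ over $\K$ is a
finite partition into irreducible locally closed subvarieties $X^\circ_w$,
such that each closure $X_w$ is a union of strata and exactly one stratum,
$X_{\hat0}$, is a point. The $X_w$ are the {\it Schubert varieties}, and
$|w|:=\dim X_w$.

Let $\calY\subset X\times\A^1$ be a flat family of subvarieties $Y(s)$ of
codimension $c$. Write $W(\calY,w)$ for the scheme-theoretic closure in
$X\times\A^1$ of the generic fibre of $\calY\cap(X_w\times\A^1)\to\A^1$. Its
fibre over $0$ is the {\it limit} of $Y(s)\cap X_w$. The family
{\it respects} the decomposition if, for each $w$, the components of this
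limit are Schubert varieties $X_v$ with $|v|=|w|-c$. We write $v\prec w$ for
those that occur. The family is {\it multiplicity-free} if they all occur with
multiplicity $1$.

Fix families $\calY_1,\dots,\calY_r$ that respect the decomposition, with
codimensions $c_i$ and relations $\prec_i$, and put $n_k:=c_1+\dots+c_k$. We
study the intersections
\begin{equation}\label{eq:int}
  Y_1(s_1)\cap\dots\cap Y_k(s_k)\cap X_w\,.
\end{equation}
When $|w|=n_k$, let $\ch(w)$ be the number of chains
$\hat0\prec_1w_1\prec_2\dots\prec_kw_k=w$. For multiplicity-free families this
is the number called $\deg(w)$ in~\cite{So}. For such $w$, the
intersection~\eqref{eq:int} is {\it transverse} if it is finite and
geometrically reduced. On a smooth $X$ this is the usual condition on tangent
spaces.

Our standing assumption is the one that makes intersection numbers available.
\begin{enumerate}
\item[$(*)$] $X$ is complete, and either $X$ is smooth or the fibres of the
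$\calY_i$ are local complete intersections in $X$.
\end{enumerate}
It holds for all flag manifolds and for hyperplane sections of the quantum
Grassmannian, which are the examples in~\cite{So}.

\begin{thm}[{\cite[Thm.~1.1]{So}}]\label{thm:main}
Suppose that $\calY_1,\dots,\calY_r$ are multiplicity-free.
\begin{enumerate}
\item If $|w|=n_k$, then for general $s_1,\dots,s_k$ the
intersection~\eqref{eq:int} is transverse and has $\ch(w)$ geometric points.
\item If\/ $\K=\R$, there are $s_1,\dots,s_r\in\R$ such that, for all $k$ and
all $w$ with $|w|=n_k$, the intersection~\eqref{eq:int} is transverse and
consists of\/ $\ch(w)$ real points.
\end{enumerate}
\end{thm}

Set $L_0:=\K$ and $L_k:=L_{k-1}((t_k))$. Let $Z_k(w)$ be the
$L_k$-scheme~\eqref{eq:int} with $s_i=t_i$. The $t_i$ are algebraically
independent, so this is the generic member of~\eqref{eq:int} with its scalars
extended to $L_k$. We count its points as a scheme, so conjugate geometric
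points count only once. The following lemma does not require the families to
be multiplicity-free.

\begin{lemma}\label{lem:count}
If\/ $|w|<n_k$, then $Z_k(w)$ is empty. If\/ $|w|=n_k$, then $Z_k(w)$ is
finite and has at least $\ch(w)$ points.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being clear. Over $L_{k-1}$, form
$$
  C\ :=\ W(\calY_k,w)\,\cap\,
  \bigl((Y_1(t_1)\cap\dots\cap Y_{k-1}(t_{k-1}))\times\A^1\bigr)\,.
$$
The map $C\to\A^1$ is proper. Its fibre over $t_k$ is $Z_k(w)$, and its fibre
over $0$ is, as a set,
\begin{equation}\label{eq:zero}
  C_0\ =\ \bigcup_{v\prec_kw}Z_{k-1}(v)\,.
\end{equation}
If this fibre is empty or finite, then so is the generic fibre. This proves
everything but the count.

Let $|w|=n_k$. The union~\eqref{eq:zero} is disjoint, since two of these $X_v$
meet in a union of Schubert varieties of dimension less than $n_{k-1}$.
By~$(*)$, intersecting with a fibre of $\calY_i$ lowers the dimension at any
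point by at most $c_i$. So the components of $W(\calY_k,w)$ have dimension at
least $n_{k-1}+1$, and those of $C$ have dimension at least $1$. As $C_0$ is
finite, each $x\in C_0$ lies on a curve in $C$ that dominates $\A^1$.

Complete the function field of this curve along a branch through $x$. The
result is a finite extension of $L_{k-1}((t_k))=L_k$, so the branch defines a
point $P_x$ of $Z_k(w)$. Since $L_k$ is complete, its $t_k$-adic valuation has
only one extension to the residue field of $P_x$, and $x$ is the centre of
that extension. Thus $P_x$ determines $x$, and
$$
  \#Z_k(w)\ \geq\ \#C_0\ \geq\ \sum_{v\prec_kw}\ch(v)\ =\ \ch(w)\,.
$$
\end{proof}

Here are the two standard facts that we need.
\begin{enumerate}
\item[(A)] Under $(*)$, each component $D$ of a proper intersection of the
form~\eqref{eq:int} appears in the intersection product with a multiplicity
$i(D)\geq1$. Equality holds exactly when the intersection is reduced at the
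generic point of $D$ \cite[Props.~7.1, 7.2, and~8.2]{Fu}.
\item[(B)] (Artin--Lang) A scheme of finite type over $\R$ that has a point in
an ordered extension field of $\R$ has a real point \cite[Thm.~4.1.2]{BCR}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|w|=n_k$. Since $X$ is complete, a multiple component of the generic
intersection $Y_k(s)\cap X_w$ would give a multiple component of its limit. So
there is none, and (A) gives $[Y_k]\cdot[X_w]=\sum_{v\prec_kw}[X_v]$ up to
rational equivalence. Iterating, $[Y_1]\cdots[Y_k]\cdot[X_w]$ has degree
$\ch(w)$. By (A) and Lemma~\ref{lem:count},
$$
  \ch(w)\ =\ \sum_{P\in Z_k(w)}i(P)\,[L_k(P):L_k]
  \ \geq\ \#Z_k(w)\ \geq\ \ch(w)\,.
$$
Every term of the sum is therefore $1$. That is, $Z_k(w)$ consists of $\ch(w)$
reduced $L_k$-rational points.

In particular, the generic member of~\eqref{eq:int} is transverse with
$\ch(w)$ geometric points. The same then holds, for all $k$ and $w$ with
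$|w|=n_k$, over a dense open subset $U\subset\A^r$. This is~(1).

For (2), consider the real scheme that parametrizes a point $s\in U$ together
with a list of $\ch(w)$ distinct points of~\eqref{eq:int} for each such $k$
and $w$. We have just found an $L_r$-point of it. The field $L_r$ is ordered,
by giving each series the sign of its lowest coefficient. By (B), the scheme
has a real point.
\end{proof}

\section{Manifolds of Partial Flags}

From now until Section~5, all varieties are defined over $\R$. Let $V$ be the
space of polynomials in $z$ of degree less than $N$. Real rational normal
curves differ only by real linear maps, so we may use
$\gamma(s)=(z-s)^{N-1}/(N-1)!$. Its osculating flag $\Fdot(s)$ is given by
$$
  F_j(s)\ =\ \{f\in V\mid (z-s)^{N-j}\text{ divides }f\}\,.
$$

Let $\Fla$ be the manifold of flags $E_{d_1}\subset\dots\subset E_{d_m}$ in
$V$, where $\dim E_d=d$ and $0<d_1<\dots<d_m<N$. Its Schubert cells for
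$\Fdot(0)$ form a Bruhat decomposition. For $d\in\{d_1,\dots,d_m\}$, let
$Y^d(s)$ be the Schubert divisor on which $E_d\cap F_{N-d}(s)\neq0$.

\begin{thm}[{\cite[Cor.~2.2]{So}}]\label{thm:flag}
Let $X_w\subset\Fla$ be a Schubert variety of dimension $r$, and let
$e_1,\dots,e_r\in\{d_1,\dots,d_m\}$. For suitable $s_1,\dots,s_r\in\R$, the
intersection $X_w\cap Y^{e_1}(s_1)\cap\dots\cap Y^{e_r}(s_r)$ is transverse
and all of its points are real.
\end{thm}

One lemma serves for this section and the next two. The expansion of the
Wronskian in its proof is classical; see~\cite{EH}.

\begin{lemma}\label{lem:wronski}
Let $X$ be smooth with a Bruhat decomposition. Let $x\mapsto E(x)$ be a
morphism from $X$ to the Grassmannian of $d$-planes in $V$ that sends each
stratum into one Schubert cell for $\Fdot(0)$. If the sets
$$
  Y(s)\ =\ \{x\in X\mid E(x)\cap F_{N-d}(s)\neq0\}
$$
form a flat family of hypersurfaces, then it respects the decomposition.
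\end{lemma}

\begin{proof}
For $x\in X^\circ_w$, the space $E(x)$ has an echelon basis
$f_j=z^{a_j}+\text{(higher terms)}$. Here $a_1<\dots<a_d$ are fixed and the
coefficients are regular in $x$. We have $x\in Y(s)$ exactly when the
Wronskian $\det(f_j^{(i-1)})$ vanishes at $s$. Multiply row $i$ of this
determinant by $z^{i-1}$ and divide column $j$ by $z^{a_j}$. The result is a
polynomial $g(x,z)$ with the same nonzero roots, and
$$
  g(x,0)\ =\ \det\bigl(a_j(a_j-1)\cdots(a_j-i+2)\bigr)
  \ =\ \prod_{i<j}(a_j-a_i)\ \neq\ 0\,.
$$
Hence the generic $Y(s)$ does not contain $X_w$, and the limit of
$Y(s)\cap X_w$ misses $X^\circ_w$. The components of the limit thus have
dimension $|w|-1$ and lie in $X_w\setminus X^\circ_w$, so they are Schubert
varieties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
The substitution $z\mapsto z-s$ carries $Y^d(0)$ to $Y^d(s)$, so these
divisors form a flat family. By Lemma~\ref{lem:wronski}, it respects the
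decomposition. The limit of $Y^d(s)\cap X_w$ has class $[Y^d]\cdot[X_w]$,
which is a sum of distinct Schubert classes by Monk's formula~\cite{Monk}.
Schubert classes are linearly independent, so the family is
multiplicity-free, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The Orthogonal Grassmannian}

For $f,g\in V$, the classical expression
\begin{equation}\label{eq:form}
  \langle f,g\rangle\ :=\ \sum_{j=0}^{N-1}(-1)^jf^{(j)}(z)\,g^{(N-1-j)}(z)
\end{equation}
has derivative zero. It therefore defines a bilinear form that is invariant
under $z\mapsto z-s$. This form is symmetric for $N=2n+1$ and alternating for
$N=2n$. Evaluating at $z=s$ shows that it is nondegenerate and that
$F_j(s)^\perp=F_{N-j}(s)$. In the coordinates
$x_{j+1}=(-1)^{\min(j,n)}f^{(N-1-j)}(0)$, the curve $\gamma$ and, up to sign,
the form~\eqref{eq:form} are those of~\cite[\S\S3--4]{So}.

Let $N=2n+1$, and let $OG(n)$ be the variety of isotropic $n$-planes $H$ in
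$V$. Its Schubert varieties $X_\lambda$ for $\Fdot(0)$ are indexed by strict
partitions $n\geq\lambda_1>\dots>\lambda_l>0$, and $X_\lambda$ has dimension
$|\lambda|=\sum\lambda_i$. Let $Y(s)$ be the reduced Schubert divisor on which
$H\cap F_{n+1}(s)\neq0$.

\begin{thm}[{\cite[Cor.~3.3]{So}}]\label{thm:orth}
Let $r=|\lambda|$. For suitable $s_1,\dots,s_r\in\R$, the intersection
$X_\lambda\cap Y(s_1)\cap\dots\cap Y(s_r)$ in $OG(n)$ is transverse and all of
its points are real.
\end{thm}

\begin{proof}
The $Y(s)$ are translates of $Y(0)$, so they form a flat family. Each Schubert
cell of $OG(n)$ is an orbit of a group that fixes $\Fdot(0)$, so it lies in
one Schubert cell of the ordinary Grassmannian. Thus Lemma~\ref{lem:wronski}
applies with $E(H)=H$. By Chevalley's formula~\cite{Ch},
$[Y]\cdot[X_\lambda]=\sum[X_\mu]$, summed over the strict partitions
$\mu\subset\lambda$ with $|\mu|=|\lambda|-1$. So the family is
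multiplicity-free, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The Lagrangian Grassmannian}

Now let $N=2n$, and let $LG(n)$ be the variety of $n$-planes $H$ that are
isotropic for~\eqref{eq:form}. Its Schubert varieties $X_\lambda$ for
$\Fdot(0)$ are indexed as in Section~3. If $\lambda$ has $l$ parts, then one
of the rank conditions satisfied on $X_\lambda$ is
\begin{equation}\label{eq:rank}
  \dim\bigl(H\cap F_n(0)\bigr)\ \geq\ n-l\,.
\end{equation}
Let $Y(s)$ be the Schubert divisor on which $H\cap F_n(s)\neq0$.

\begin{thm}\label{thm:lagr}
Let $r=|\lambda|>1$. For all distinct nonzero real numbers $s_1,\dots,s_r$,
the intersection $X_\lambda\cap Y(s_1)\cap\dots\cap Y(s_r)$ in $LG(n)$ has no
real points. For general such numbers it is $0$-dimensional.
\end{thm}

This contains~\cite[Thm.~4.2]{So}, which finds one such choice of the $s_i$,
and it explains the absence of real solutions in the computations reported
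there. We use a nonoscillation lemma in the style of symplectic Sturm
theory~\cite{Ar,Ed}. Its method, a monotone family of quadratic forms, is
classical, but we have not seen it applied to this problem.

\begin{lemma}\label{lem:sturm}
Let $H$ be a real Lagrangian subspace and let $a_1<\dots<a_q$ be real. Then
the sum of the subspaces $H\cap F_n(a_i)$ is direct.
\end{lemma}

\begin{proof}
All these spaces are real, so we may work with real polynomials. Put
$$
  Q_z(f,g)\ :=\ \sum_{j=0}^{n-1}(-1)^{n-1-j}f^{(j)}(z)\,g^{(2n-1-j)}(z)\,.
$$
Then $Q_z(f,g)-Q_z(g,f)=\pm\langle f,g\rangle$, so $Q_z$ is symmetric on $H$.
The kernel of $Q_a$ on $H$ contains $H\cap F_n(a)$. The derivative of the sum
telescopes, giving $\frac{d}{dz}Q_z(f,f)=f^{(n)}(z)^2$.

Suppose that $h_1+\dots+h_q=0$ with $h_i\in H\cap F_n(a_i)$. Set
$u_i:=h_1+\dots+h_i$, so that $u_0=u_q=0$. As $h_i$ is in the kernel of
$Q_{a_i}$, we have $Q_{a_i}(u_i,u_i)=Q_{a_i}(u_{i-1},u_{i-1})$. Therefore
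$$
  \sum_{i=1}^{q-1}\int_{a_i}^{a_{i+1}}u_i^{(n)}(z)^2\,dz
  \ =\ Q_{a_q}(u_q,u_q)-Q_{a_1}(u_0,u_0)\ =\ 0\,.
$$
So every $u_i$ has degree less than $n$, and hence so does every $h_i$. But
$(z-a_i)^n$ divides $h_i$, so $h_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagr}]
If $H$ is a real point of the intersection, then Lemma~\ref{lem:sturm} for the
points $0,s_1,\dots,s_r$ and~\eqref{eq:rank} give $(n-l)+r\leq n$. Thus
$|\lambda|\leq l$, which for a strict partition forces $|\lambda|\leq1$.

Lemma~\ref{lem:wronski} applies as in Section~3, so the general intersection
is finite by Lemma~\ref{lem:count}. It is not empty, as each $Y(s)$ is a
hyperplane section in the Pl\"ucker embedding.
\end{proof}

\section{Schubert Induction on an Arbitrary Variety?}

The statement of~\cite[Thm.~1.1]{So} does not mention $(*)$, although the
discussion of degrees before it takes $X$ to be smooth. Neither half of $(*)$
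can be omitted. In both examples below, $X$ is a surface,
$\calY_1=\calY_2$ is a family of lines, and the Schubert varieties are a point
$p$, the line $Y(0)$, and $X=X_{\hat1}$. The families respect the
decomposition, are multiplicity-free, and are in general position in the sense
of~\cite{So}.

\begin{ex}
Let $X=\A^2$, let $p$ be the origin, and let $Y(s)$ be the line $x+s+s^2y=0$.
The point $Y(s)\cap Y(0)=(0,-1/s)$ has empty limit, so $\ch(\hat1)=0$. Yet two
general lines of the family meet.
\end{ex}

\begin{ex}
Let $X\subset{\mathbb P}^3$ be Cayley's ruled cubic
$x_2^3=x_3(x_1x_2-x_0x_3)$, let $p=[1:0:0:0]$, and let $Y(s)$ be the line
$$
  x_3=sx_2\,,\qquad x_2=s(x_1-sx_0)\,.
$$
The reduced point $Y(s)\cap Y(0)=[1:s:0:0]$ tends to $p$, so $\ch(\hat1)=1$.
Yet $Y(s_1)$ and $Y(s_2)$ are disjoint when $s_1,s_2$ are distinct and
nonzero.
\end{ex}

\begin{rem}
The proof in~\cite{So} treats each limit as the reduced union of its
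components. If the limits are indeed reduced and $X$ is complete, then only
the number of points in Theorem~\ref{thm:main} can fail. To see this, note
that the finiteness and disjointness in the proof of Lemma~\ref{lem:count} use
only completeness. Suppose inductively that $C_0$ consists of reduced rational
points. The base change of $C$ to $R=L_{k-1}[[t_k]]$ is finite, so its
coordinate ring is a product of local rings. By Nakayama's lemma, each factor
is a quotient of $R$. Hence $Z_k(w)$ consists of at most $\ch(w)$ reduced
rational points, and transversality and reality follow as in Section~1.
\end{rem}

\end{document}
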